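\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Finite mixture models learn the order of the\\ Kullback--Leibler projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite mixture model with a prior on the number of components is a standard tool for counting subpopulations. Cai, Campbell and Broderick showed that the posterior on this number diverges under misspecification, provided that the component family is regular and the data distribution lies in the Kullback--Leibler (KL) support of the prior. We remove both hypotheses for the usual priors. For any component family and any data density, each fixed number of components has exponentially small posterior probability, unless the KL projection of the data distribution onto the model is a finite mixture of components or their limits. No moment, entropy, identifiability or continuity condition is needed, and all KL divergences may be infinite. Conversely, when the projection is a regular finite mixture, the posterior concentrates on its number of components, even if the model is wrong. It follows that location-scale mixtures of any shape diverge at every misspecified density. For Gaussian components, with known or unknown covariance, we determine the limit at every density.
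\end{abstract}

\section{Introduction}

Mixture models are often fitted in order to count something that cannot be observed directly, such as the cell types in a tissue or the ancestral populations in a genetic sample. The usual Bayesian method is a finite mixture model with a prior on the number of components \citep{RG97,MH18}. When the data come from a finite mixture of the assumed family, the posterior finds the generating number for almost every value of the parameters \citep{Nobile94,Miller23}. In applications the assumed family is at best an approximation. What does the posterior count then?

\citet{CCB21} proved that the posterior can \emph{diverge}: the probability of each fixed number of components tends to zero almost surely. Their theorem has two hypotheses. The component family must be continuous, be identifiable and have degenerate limits. The data distribution $f_0$ must lie in the Kullback--Leibler (KL) support of the prior, so that the model, although wrong, comes arbitrarily close to $f_0$.

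The support hypothesis excludes some ordinary kinds of misspecification. If the components are Gaussian and the data are Cauchy, every finite mixture is at infinite KL divergence from $f_0$, and no prior satisfies the hypothesis. If the components are unit-variance Gaussians and the data are Laplace or uniform, the model cannot approach $f_0$ even weakly. The outcomes in these cases differ. We will see that the posterior diverges for the Cauchy and Laplace data, but settles on one component for data uniform on $[-1,1]$.

In this paper we remove both hypotheses and identify what decides the outcome. It is the number $k_*\in\{1,2,\dots,\infty\}$ of components in the KL projection of $f_0$ onto the model, defined by a first-order condition that remains meaningful when the divergences are infinite. We show that every $k<k_*$ is ruled out exponentially fast, for an arbitrary component family. We also show that the posterior concentrates on $k_*$ when $k_*$ is finite and the projection is regular.

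Section~\ref{sec-main} states the results, and Section~\ref{sec-setup} gives the definitions and assumptions. Sections~\ref{sec-proof} and~\ref{sec-converse} contain the proofs. Section~\ref{sec-ext} treats priors that vary with the sample size and data without a density. Related work is in Section~\ref{sec-related}, and Section~\ref{sec-examples} gives examples, including two that mark the limits of the main theorem.

\medskip
\noindent\textbf{Why a new argument is needed.}
The standard route to posterior asymptotics bounds the denominator of Bayes' formula from below, using the prior mass near $f_0$ \citep{Schwartz65} or near a KL minimizer \citep{KvdV06}. For Cauchy data and Gaussian components, neither bound is available. We instead compare the marginal likelihood of a set of $k$-component mixtures with that of the same mixtures after one more component has been inserted. The expected ratio satisfies a finite-sample bound (Lemma~\ref{lem-insert}) that involves no logarithms, and so it needs no control of tails or of likelihood spikes.

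\section{Main result}\label{sec-main}

Let $\Psi=\{\psi_\theta:\theta\in\Theta\}$ be a family of probability densities with respect to a measure $\mu$. A mixing measure $g=\sum_j p_j\delta_{\theta_j}$ with $K(g)<\infty$ atoms gives the mixture $F(g)=\sum_jp_j\psi_{\theta_j}$. The model draws $g$ from a prior $\Pi$ and then draws data i.i.d.\ from $F(g)$. The observations $X_{1:N}$ are in fact i.i.d.\ from a $\mu$-density $f_0$. We write $\Pi(k\mid X_{1:N})$ for the posterior probability that $K(g)=k$.

A mixture $f_*$ is a \emph{projection} of $f_0$ if
\begin{equation}\label{eq-grad}
\int\frac{\psi_\theta}{f_*}\,df_0\le1\qquad\text{for }\theta\in\Theta.
\end{equation}
When the divergences are finite, this is the condition of \citet{Lindsay83} for $f_*$ to minimize $\KL(f_0,\cdot)$ over all mixtures. Let $k_*$ be the least number of components in a projection, with $k_*=\infty$ if no finite mixture is a projection. The precise version, Definition~\ref{def-proj}, also admits limits of members of $\Psi$ as components.

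Our one requirement is that the prior be \emph{insertion tolerant}: it must allow a small extra component to be added to any mixture. This does not involve $f_0$. It holds for the standard \emph{mixture of finite mixtures} (MFM) prior, which has symmetric Dirichlet weights and i.i.d.\ atoms.

\begin{theorem}[Main result]\label{thm-main}
Let $\Psi$ be any family of $\mu$-densities, let $f_0$ be any $\mu$-density, and let $k<k_*$. If $\Pi$ is insertion tolerant at $k$ (Assumption~\ref{as-insert}), there are $C,c>0$ such that
\begin{equation}\label{eq-main}
\EE\,\Pi(k\mid X_{1:N})\le Ce^{-cN}\qquad\text{for all }N,
\end{equation}
and consequently
\begin{equation}\label{eq-as}
\limsup_{N\to\infty}\frac1N\log\Pi(k\mid X_{1:N})<0\qquad f_0\text{-a.s.}
\end{equation}
Conclusion \eqref{eq-as} also holds for any prior that has $f_0$ in its KL support. In particular, if $k_*=\infty$ and $\Pi$ is insertion tolerant at every $k$, the posterior diverges.
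\end{theorem}

The hypotheses of \citet[Theorem~2.1]{CCB21} imply $k_*=\infty$ (Section~\ref{sec-recover}), so Theorem~\ref{thm-main} contains their theorem. The next two results show that $k_*$ is the right threshold. The first concerns families with \emph{singular limits} (Definition~\ref{def-sing}), which include all location and location-scale families.

\begin{proposition}\label{prop-iff}
Suppose $\Psi$ has singular limits. The posterior diverges for every insertion tolerant prior whose mean measure has full support if and only if no finite mixture $f_*$, positive $f_0$-a.e., satisfies \eqref{eq-grad} for all $\theta$.
\end{proposition}

\begin{theorem}[Converse]\label{thm-converse}
Suppose $k_*<\infty$, the prior is an MFM prior, and the projection is regular (Assumption~\ref{as-regular}). Then $\Pi(k_*\mid X_{1:N})\to1$ in $f_0$-probability.
\end{theorem}

For the most common families, no condition on the density $f_0$ remains to be checked. Given a Lebesgue density $\varphi$ on $\RR^d$ and a relatively closed set $\mathcal S$ of positive definite matrices, let
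\begin{equation}\label{eq-ls}
\psi_\theta(x)=|\Sigma|^{-1/2}\varphi\bigl(\Sigma^{-1/2}(x-m)\bigr),\qquad\theta=(m,\Sigma)\in\RR^d\times\mathcal S .
\end{equation}

\begin{corollary}\label{cor-ls}
Let $\varphi$ be arbitrary, and suppose $\sigma^2I\in\mathcal S$ for all $\sigma>0$. Let $\Pi$ be insertion tolerant at every $k$, with a mean measure of full support. Then \eqref{eq-main} holds for every $k$ and every density $f_0$ that is not a finite mixture of $\Psi$.
\end{corollary}

\begin{corollary}\label{cor-gauss}
Let $\Psi$ be the Gaussian family on $\RR^d$. The covariance may be known, or unknown and isotropic, diagonal or unrestricted. Let $\Pi$ be an MFM prior that charges every $k$ and whose atoms have a continuous positive density. For every density $f_0$, the posterior diverges if $k_*=\infty$, and $\Pi(k_*\mid X_{1:N})\to1$ in probability if $k_*<\infty$.
\end{corollary}

Both corollaries are proved in Appendix~\ref{app-cor}.

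\medskip
\noindent\textbf{Extension: varying and bounded priors.}
Divergence persists if each extra component is penalized by a factor $e^{-o(N)}$. If the prior allows at most $\tilde k\le k_*$ components, the posterior concentrates on $\tilde k$. See Corollary~\ref{cor-vary}.

\medskip
\noindent\textbf{Extension: data without a density.}
Gaussian mixtures with unknown covariance also diverge for count data and for many singular distributions (Proposition~\ref{prop-singular}). They need not diverge when the data lie in a hyperplane (Proposition~\ref{prop-hyper}).

\section{Precise setup and assumptions}\label{sec-setup}

\subsection{Notation and setup}

The sample space $\XX$ and the parameter space $\Theta$ are Polish, $\mu$ is $\sigma$-finite, and $\psi_\theta(x)$ is jointly measurable. We use one symbol for a density and its measure, and write $\nu(h)=\int h\,d\nu$. Probabilities and expectations involving the data are under $f_0$. We set $0/0=0$ and $a/0=\infty$ for $a>0$.

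Let $\GG$ be the set of finitely supported probability measures on $\Theta$. For $A\subseteq\GG$, put
\[
M_N(A)=\int_A\prod_{n=1}^NF(g)(X_n)\,d\Pi(g),\qquad \Pi(A\mid X_{1:N})=\frac{M_N(A)}{M_N(\GG)}.
\]
Since $f_0\ll\mu$, these integrals are a.s.\ finite. We consider only priors for which the posterior is defined, that is, $M_N(\GG)>0$ a.s.\ for all $N$. The \emph{mean measure} of the prior is $H=\int g\,d\Pi(g)$, and we put $\psi_H=\int\psi_\theta\,dH(\theta)$. Because $M_1(\GG)=\psi_H(X_1)$, we have $\psi_H>0$ $f_0$-a.e. The density $f_0$ is in the \emph{KL support} of $\Pi$ if $\Pi(\KL(f_0,F(g))<\delta)>0$ for all $\delta>0$.

An \emph{MFM prior} draws $K=k$ with probability $q_k$, then weights from the Dirichlet$_k(\gamma,\dots,\gamma)$ law with $\gamma>0$, and independently $k$ i.i.d.\ atoms from a nonatomic law. That law is the mean measure $H$.

Fix a compact metric space $\overline\XX$ that contains $\XX$ as a subspace. For $\RR^d$ we take the one-point compactification. Regard $\mu$ as a measure on $\overline\XX$ that gives no mass to the added points. The space $\cP(\overline\XX)$ of probability measures is weakly compact. Let $\overline\Psi$ be the closure of $\Psi$ in it, and let $\overline\FF_k$ be the compact set of mixtures of at most $k$ members of $\overline\Psi$. For $\nu\in\cP(\overline\XX)$, let $\nu^a$ be the density of its absolutely continuous part, and put
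\[
D_\nu(\theta)=\int\frac{\psi_\theta}{\nu^a}\,df_0 .
\]

\begin{definition}\label{def-proj}
A measure $\nu$ is a \emph{projection} of $f_0$ if $D_\nu\le1$ $H$-a.e. The number $k_*$ is the least $k$ for which $\overline\FF_k$ contains a projection, and is $\infty$ if there is no such $k$.
\end{definition}

\subsection{Model assumptions}

Theorem~\ref{thm-main} uses only the following condition.

\begin{assumption}[Insertion tolerance at $k$]\label{as-insert}
There is a finite measure $\lambda$ on $(0,1)\times\Theta$ such that $\lambda((0,\delta)\times B)>0$ whenever $\delta>0$ and $H(B)>0$, and such that for all measurable $\Phi\ge0$,
\begin{equation}\label{eq-insert}
\int\Phi\,d\Pi\ \ge\ \int_{\{K(g)=k\}}\int\Phi\bigl((1-\eps)g+\eps\delta_\theta\bigr)\,d\lambda(\eps,\theta)\,d\Pi(g).
\end{equation}
\end{assumption}

A prior is \emph{insertion tolerant} if this holds at every $k$. An MFM prior with $q_{k+1}>0$ satisfies it at $k$, with $\lambda=q_{k+1}\,\mathrm{Beta}(\gamma,k\gamma)\otimes H$. Indeed, given $K=k+1$, the last weight has this beta law. It is independent of the other weights after they are renormalized, and those are Dirichlet$_k(\gamma,\dots,\gamma)$. Up to a constant factor in $\lambda$, the same argument covers Dirichlet parameters that decrease with $k$, such as $\gamma/k$.

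The next definition, a variant of the degenerate limits of \citet{CCB21}, ensures that projections are ordinary finite mixtures.

\begin{definition}\label{def-sing}
The family $\Psi$ has \emph{singular limits} if $\theta\mapsto\psi_\theta$ is continuous in $L^1(\mu)$ and, whenever $\theta_i$ eventually leaves each compact subset of $\Theta$, every limit point of $\psi_{\theta_i}$ in $\cP(\overline\XX)$ is singular with respect to $\mu$.
\end{definition}

\begin{lemma}\label{lem-genuine}
Suppose $\Psi$ has singular limits and $H$ has full support. If $\nu\in\overline\FF_k$ is a projection, then $\nu=F(g_*)$ with $K(g_*)\le k$, and this density is positive $f_0$-a.e. Moreover $D_\nu\le1$ on all of $\Theta$, with equality at the atoms of $g_*$.
\end{lemma}

\begin{proof}
Each member of $\overline\Psi$ either belongs to $\Psi$ or is singular. Thus $\nu^a=\sum_jp_j\psi_{\theta_j}$, with at most $k$ terms, $p_j>0$ and $\sum_jp_j\le1$. By Fatou's lemma $D_\nu$ is lower semicontinuous, so $D_\nu\le1$ everywhere. Integrating against $H$ gives $\int\psi_H/\nu^a\,df_0\le1$, so $\nu^a>0$ $f_0$-a.e. Hence $1=\sum_jp_jD_\nu(\theta_j)\le\sum_jp_j\le1$, and equality holds throughout.
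\end{proof}

\begin{assumption}[Regular projection]\label{as-regular}
The set $\Theta\subseteq\RR^b$ is locally compact, $\Psi$ has singular limits, $H$ has full support, and $q_{k_*}>0$. Write a projection of order $k_*$ as $f_*=F(g_*)$ with $g_*=\sum_{j=1}^{k_*}p_j^*\delta_{\theta_j^*}$, and put $\ell_\theta=\psi_\theta/f_*$. We require the following.
\begin{enumerate}
\item[(i)] Each $\theta_j^*$ is interior to $\Theta$, and near it $H$ has a density bounded away from $0$ and $\infty$.
\item[(ii)] Near each $\theta_j^*$, the map $\theta\mapsto\sqrt{\ell_\theta}\in L^2(f_0)$ is twice continuously differentiable.
\item[(iii)] In $L^1(f_0)$, the functions $\ell_\theta$, $\theta\in\Theta$, are linearly independent. So are the $k_*(b+1)$ functions given by $\ell_\theta$ and its first partial derivatives at the points $\theta_j^*$.
\item[(iv)] $f_0(\psi_H\ne f_*)>0$.
\end{enumerate}
\end{assumption}

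This assumption does not require $\Theta$ to be compact, and it places no tail condition on $H$ or on $(q_k)$.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

We first show that a set of mixtures has exponentially small posterior mass if a single linear inequality certifies that all its members can be improved by insertion. We then cover the $k$-component mixtures by finitely many such sets.

\subsection{Inserting a component}

\begin{lemma}\label{lem-insert}
Let $A\subseteq\GG$ and $w\ge0$ be measurable, with $\int wF(g)\,df_0\le a<\infty$ for all $g\in A$. For $\eps\in(0,1)$ and $\theta\in\Theta$, put
\[
M_N^{\eps,\theta}=\int_A\prod_{n=1}^N\bigl((1-\eps)F(g)+\eps\psi_\theta\bigr)(X_n)\,d\Pi(g).
\]
Then
\[
\EE\,\frac{M_N(A)}{M_N^{\eps,\theta}}\le\rho(\eps,\theta)^N,\qquad
\rho(\eps,\theta)=\eps a+\frac1{1-\eps}\int\bigl(1-\eps\sqrt{w\psi_\theta}\bigr)^2df_0 .
\]
\end{lemma}

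\begin{proof}
For $S\subseteq\{1,\dots,N\}$, let $M_S=\int_A\prod_{n\notin S}F(g)(X_n)\,d\Pi(g)$. Work on the event $M_N(A)>0$, where every $M_S$ is positive. Put $\eta=\eps\sqrt{w\psi_\theta}$ and
\[
\alpha_S=M_S\,(1-\eps)^{N-|S|}\prod_{n\in S}\eps\psi_\theta(X_n),\qquad
\beta_S=M_S^{-1/2}\prod_{n\in S}\sqrt{\eps w(X_n)}\prod_{n\notin S}\frac{1-\eta(X_n)}{\sqrt{1-\eps}} .
\]
Expanding products gives
\[
\sum_S\alpha_S=M_N^{\eps,\theta},\qquad
\sum_S\sqrt{\alpha_S}\,\beta_S=\prod_{n=1}^N\bigl(\eta(X_n)+1-\eta(X_n)\bigr)=1 .
\]
By the Cauchy--Schwarz inequality, $1\le M_N^{\eps,\theta}\sum_S\beta_S^2$. Therefore
\[
\frac{M_N(A)}{M_N^{\eps,\theta}}\le\sum_S\frac{M_N(A)}{M_S}\prod_{n\in S}\eps w(X_n)\prod_{n\notin S}\frac{(1-\eta(X_n))^2}{1-\eps}.
\]
The ratio $M_N(A)/M_S$ is the average of $\prod_{n\in S}F(g)(X_n)$ under a probability measure on $A$ that depends only on $(X_n)_{n\notin S}$. Given these observations, the expectation of $(M_N(A)/M_S)\prod_{n\in S}\eps w(X_n)$ is thus at most $(\eps a)^{|S|}$. Take expectations over the remaining observations and apply the binomial theorem.
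\end{proof}

\begin{proposition}\label{prop-set}
Let $A\subseteq\{K=k\}$, $w$ and $a$ be as in Lemma~\ref{lem-insert}. Suppose that, for $\theta$ in a set of positive $H$-measure,
\begin{equation}\label{eq-cert}
I(\theta):=\int\sqrt{w\psi_\theta}\,df_0>\frac{1+a}2,\qquad J(\theta):=\int w\psi_\theta\,df_0<\infty .
\end{equation}
If $\Pi$ is insertion tolerant at $k$, then $\EE\,\Pi(A\mid X_{1:N})\le Ce^{-cN}$ for some $C,c>0$. If $f_0$ is in the KL support of $\Pi$, then $\limsup_NN^{-1}\log\Pi(A\mid X_{1:N})<0$ a.s.
\end{proposition}

\begin{proof}
Choose $0<c_0<L$ so that $B=\{2I\ge1+a+2c_0,\ J\le L\}$ has $H(B)>0$. Expanding the square in $\rho$ gives
\[
(1-\eps)(\rho-1)=\eps\bigl[1+a-2I+\eps(J-a)\bigr].
\]
Hence $\rho(\eps,\theta)\le1-c_0\eps$ for $\theta\in B$ and $\eps<c_0/L$.

Under insertion tolerance, there is $\eps_0>0$ such that $W=(\eps_0,c_0/L)\times B$ has $\lambda(W)>0$. By \eqref{eq-insert}, $M_N(\GG)\ge\int_WM_N^{\eps,\theta}\,d\lambda$. Jensen's inequality for $x\mapsto1/x$ and Lemma~\ref{lem-insert} now give
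\begin{equation}\label{eq-finite}
\EE\,\Pi(A\mid X_{1:N})\le\frac1{\lambda(W)^2}\int_W\EE\,\frac{M_N(A)}{M_N^{\eps,\theta}}\,d\lambda\le\frac{(1-c_0\eps_0)^N}{\lambda(W)} .
\end{equation}

Under KL support, fix one pair $(\eps,\theta)$ with $\rho<1$. By Lemma~\ref{lem-insert} and Borel--Cantelli, a.s.\ $M_N(A)\le e^{-cN}M_N^{\eps,\theta}$ eventually, for some $c>0$. The nonnegative supermartingale $M_N^{\eps,\theta}/\prod_nf_0(X_n)$ is a.s.\ bounded. Finally, a.s.\ $M_N(\GG)\ge e^{-cN/2}\prod_nf_0(X_n)$ eventually. This is the usual bound of \citet{Schwartz65}: restrict $\Pi$ to $\{\KL(f_0,F(g))<c/4\}$, and apply Jensen's inequality and the strong law. The three bounds give the claim.
\end{proof}

\subsection{Covering the $k$-component mixtures}

Let $\mathcal H$ be a countable, uniformly dense set of nonnegative continuous functions on $\overline\XX$.

\begin{lemma}\label{lem-dual}
For all $\nu\in\cP(\overline\XX)$ and $\theta\in\Theta$,
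\[
D_\nu(\theta)\le\sup_{h\in\mathcal H}\Lambda(h),\qquad\text{where }\ \Lambda(h)=2\int\sqrt{h\psi_\theta f_0}\,d\mu-\nu(h).
\]
\end{lemma}

\begin{proof}
For bounded Borel $h,h'\ge0$, the Cauchy--Schwarz inequality gives
\[
|\Lambda(h)-\Lambda(h')|\le2f_0(|h-h'|)^{1/2}+\nu(|h-h'|).
\]
Since $\mathcal H$ is dense among the nonnegative functions in $L^1(\nu+f_0)$, we may take the supremum over all bounded Borel $h\ge0$. Let $Z$ be a $\mu$-null set carrying the singular part of $\nu$, and put $h_L=\one_{Z^c}\min\{L,\psi_\theta f_0/(\nu^a)^2\}$. Then
\[
\Lambda(h_L)=\int\bigl(2\sqrt{h_L\psi_\theta f_0}-h_L\nu^a\bigr)\,d\mu .
\]
The integrand is nonnegative and increases $\mu$-a.e.\ to $\psi_\theta f_0/\nu^a$ as $L\to\infty$. Hence $\Lambda(h_L)\to D_\nu(\theta)$.
\end{proof}

Now let $k<k_*$ and $\nu\in\overline\FF_k$. Since $\nu$ is not a projection, $H(D_\nu>1)>0$. By Lemma~\ref{lem-dual} and countability, there are $h\in\mathcal H$ and a rational $a>\nu(h)$ such that
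\[
H\Bigl\{\theta:2\int\sqrt{h\psi_\theta f_0}\,d\mu>1+a\Bigr\}>0 .
\]
The set $U_\nu=\{\nu':\nu'(h)<a\}$ is an open neighborhood of $\nu$. Put $A_\nu=\{g:K(g)=k,\ F(g)\in U_\nu\}$. Let $w=h/f_0$ where $f_0>0$, and $w=0$ elsewhere. Then $\int wF(g)\,df_0\le a$ on $A_\nu$. Also $I(\theta)=\int\sqrt{h\psi_\theta f_0}\,d\mu$ and $J(\theta)\le\|h\|_\infty$. So Proposition~\ref{prop-set} applies to $A_\nu$.

Finitely many sets $U_\nu$ cover the compact set $\overline\FF_k$, and the corresponding sets $A_\nu$ cover $\{K=k\}$. Summing their bounds proves \eqref{eq-main} under insertion tolerance and \eqref{eq-as} under KL support. Markov's inequality and Borel--Cantelli show that \eqref{eq-main} implies \eqref{eq-as}. \qed

\subsection{Recovering the earlier theorem}\label{sec-recover}

Suppose $f_0$ is in the KL support of $\Pi$, and let $\nu$ be a projection. For $\Pi$-a.e.\ $g$, all atoms of $g$ satisfy $D_\nu\le1$, so $\int F(g)/\nu^a\,df_0\le1$. By Jensen's inequality, $\int\log(f_0/\nu^a)\,df_0\le\KL(f_0,F(g))$. The right side can be made arbitrarily small, and $\nu^a$ has mass at most one, so $\nu=f_0$.

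Thus $k_*$ is finite only if $f_0$ is a weak limit of mixtures with boundedly many components. \citet[Section~4]{CCB21} show that this is impossible under the hypotheses of their theorem.

\section{Proofs of the converse results}\label{sec-converse}

\begin{proof}[Proof of Proposition~\ref{prop-iff}]
If there is no such $f_*$, then $k_*=\infty$ by Lemma~\ref{lem-genuine}, and Theorem~\ref{thm-main} applies.

Now suppose $f_*=F(g_*)$ is such a mixture. Let $H_0$ be a probability measure of full support that charges every atom of $g_*$. Let $\Pi$ be the law obtained from $g_*$ by making $i\ge0$ independent insertions with probability $2^{-i-1}$, each with $\eps$ uniform and $\theta\sim H_0$. The mean measure of $\Pi$ is equivalent to $H_0$, and \eqref{eq-insert} holds with $\lambda=\frac12\mathrm{Unif}(0,1)\otimes H_0$. By \eqref{eq-grad}, $M_N(\GG)/\prod_nf_*(X_n)$ is a nonnegative supermartingale, so it is a.s.\ bounded. Since $\Pi(\{g_*\})\ge\frac12$, we get $\inf_N\Pi(\{g_*\}\mid X_{1:N})>0$ a.s.
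\end{proof}

The rest of this section proves Theorem~\ref{thm-converse}. Put
\[
\ell_g=\frac{F(g)}{f_*},\qquad L_N(g)=\prod_{n=1}^N\ell_g(X_n),\qquad L_N(A)=\int_AL_N(g)\,d\Pi(g),
\]
and let $d_*=k_*(b+1)-1$. By Lemma~\ref{lem-genuine}, $D(\theta):=f_0(\ell_\theta)\le1$, with equality at each $\theta_j^*$. We show that $N^{d_*/2}L_N(K=k_*)$ is bounded away from zero in probability, while $N^{d_*/2}L_N(K\ne k_*)$ tends to zero in probability. The theorem follows by taking the ratio.

\subsection{The lower bound}

By (ii), $D$ is twice continuously differentiable near its interior maxima $\theta_j^*$. So $1-D(\theta)=O(|\theta-\theta_j^*|^2)$. Let $g=\sum_{j\le k_*}p_j\delta_{\theta_j}$ have parameters within a small distance $t$ of those of $g_*$. The functions $\sqrt{\ell_g}$ and $1$ are the Euclidean norms of the vectors $(\sqrt{p_j\ell_{\theta_j}})_j$ and $(\sqrt{p_j^*\ell_{\theta_j^*}})_j$. Therefore
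\begin{align*}
2\bigl(1-f_0(\sqrt{\ell_g})\bigr)&=f_0\bigl((\sqrt{\ell_g}-1)^2\bigr)+1-f_0(\ell_g)\\
&\le\sum_j\Bigl\|\sqrt{p_j\ell_{\theta_j}}-\sqrt{p_j^*\ell_{\theta_j^*}}\Bigr\|_{L^2(f_0)}^2+\sum_jp_j(1-D(\theta_j))\le Ct^2 .
\end{align*}
Since $\EE L_N(g)\le1$, it follows that
\[
\EE\bigl(\sqrt{L_N(g)}-1\bigr)^2\le2-2f_0(\sqrt{\ell_g})^N\le CNt^2 .
\]
Take $t=u/\sqrt N$. Then $\Pr(L_N(g)<1/4)\le4Cu^2$ for each $g$ in this ball. By Fubini's theorem and Markov's inequality, with probability at least $1-8Cu^2$ we have $L_N(g)\ge1/4$ on at least half of the prior mass of the ball. By (i), that mass is at least $c(u)N^{-d_*/2}$ for large $N$. As $u>0$ is arbitrary, the lower bound follows.

\subsection{From small-ball bounds to likelihood bounds}

Let $\kappa=\min(1,f_*/f_0)$, which is positive $f_0$-a.e. Define the measures $R_\theta=\kappa\ell_\theta f_0$ and $R_*=\kappa f_0$. The $\mu$-density of $R_\theta$ is $\psi_\theta\min(f_0/f_*,1)$ on $\{f_0>0\}$ and zero elsewhere, so $R_\theta\le\psi_\theta$. For a bounded measurable vector-valued function $h$, put
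\[
T_h(g)=\int R_\theta(h)\,dg(\theta)-R_*(h)=f_0(h\kappa\ell_g)-f_0(h\kappa).
\]

\begin{lemma}\label{lem-test}
Suppose $\Pi(A\cap\{|T_h|\le r\})\le\alpha r^n$ for all $r>0$. For each $\eta>0$ there is $C$, depending only on $\eta$, $n$ and $\|h\|_\infty$, such that $\Pr(L_N(A)>C\alpha N^{-n/2})\le\eta$ for all $N$.
\end{lemma}

\begin{proof}
Let $s=h\kappa$ and $E_N=\{|\sum_{i\le N}(s(X_i)-f_0(s))|\le u\sqrt N\}$. By Chebyshev's inequality, we may choose $u$ so that $\Pr(E_N^c)\le\eta/2$. The measure $\ell_gf_0$ has mass at most one. Put its missing mass at an extra point where $s=0$. Under the resulting law, $s$ has mean $f_0(s)+T_h(g)$. Hoeffding's inequality in the direction of $T_h(g)$ gives
\[
\EE[\one_{E_N}L_N(g)]\le\exp\Bigl\{-\frac{(\sqrt N|T_h(g)|-u)_+^2}{2\|h\|_\infty^2}\Bigr\}.
\]
Integrate over the shells $A\cap\{j\le\sqrt N|T_h|<j+1\}$, $j\ge0$, and sum. This yields $\EE[\one_{E_N}L_N(A)]\le C'\alpha N^{-n/2}$. Markov's inequality completes the proof.
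\end{proof}

\subsection{Small-ball bounds}

We first compactify. Let $\widehat\Theta$ be the closure of $\{(\theta,R_\theta)\}$ in the product of the one-point compactification of $\Theta$ and the space of sub-probability measures on $\overline\XX$. Write $R_z$ for the second coordinate of $z\in\widehat\Theta$. By $L^1$-continuity, $\Theta$ is identified with an open subset of $\widehat\Theta$. Because $R_\theta\le\psi_\theta$ and $\Psi$ has singular limits, $R_z$ is singular for $z\notin\Theta$. For continuous $h$, the map $T_h$ extends continuously to the compact space $\cP(\widehat\Theta)$.

Given $K=k$, write the weights as $p_i=\xi_i/\sum_j\xi_j$, with $\xi_i$ i.i.d.\ Gamma$(\gamma,1)$. We use two standard facts.
\begin{enumerate}
\item[(D1)] Select $n'$ of the weights and divide them by their sum $P$. The resulting vector $y$ is Dirichlet$_{n'}(\gamma,\dots,\gamma)$, independently of the other weights and of the atoms. Where all $y_i\ge a/k$, its density is at most $Ck^{n'}$, with $C$ depending only on $a,n',\gamma$.
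\item[(D2)] If $\phi$ is bounded and $H(\phi)>0$, then $\Pr(\sum_{i\le k}\xi_i\phi(\theta_i)\le0)\le Ce^{-ck}$, by Chernoff's bound. This remains true if a fixed number of the factors $\phi(\theta_i)$ are replaced by constants.
\end{enumerate}

\begin{lemma}\label{lem-far}
Every $G\in\cP(\widehat\Theta)$ other than $g_*$ has a neighborhood $U$ such that, for some $h$ and $C$,
\[
\Pi(U\cap\{|T_h|\le r\})\le Cr^{d_*+1}\qquad\text{for all }r>0 .
\]
\end{lemma}

\begin{proof}
It suffices to treat small $r$. If $T_h(G)\ne0$ for some continuous $h$, then $|T_h|$ is bounded away from zero near $G$, and we are done. So assume $\int R_z\,dG(z)=R_*$.

We claim that the measures $R_z$, for $z$ in the support of $G$, span an infinite-dimensional space. Suppose not. By (iii), the support then meets $\Theta$ in a finite set. The singular measures among these $R_z$ are all carried by a single $\mu$-null set. Removing that set gives $\int_\Theta R_\theta\,dG=R_*$. By (iii) again, $G$ restricted to $\Theta$ equals $g_*$. So $G=g_*$, a contradiction.

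Let $n=d_*+2$. Choose support points $z_0,\dots,z_n$ with linearly independent $R_{z_i}$. Choose a continuous $h':\overline\XX\to\RR^n$ with $R_{z_0}(h')=0$ and $R_{z_i}(h')$ equal to the $i$th unit vector for $i\ge1$. Take disjoint open sets $V_i\ni z_i$ on which $|R_z(h')-R_{z_i}(h')|<1/(4n)$. Take $0<a<\min_iG(V_i)$, and let
\[
U=\{G':G'(V_i)>a\text{ for }i=0,\dots,n\}.
\]

If $g\in U$ has $k$ atoms, then each $V_i$ contains an atom of weight greater than $a/k$. There are at most $k^{n+1}$ choices of labels for these atoms. Fix one choice, and condition on all atoms and on the unselected weights. In the notation of (D1), $T_{h'}(g)$ is a constant plus $PQ(y_1,\dots,y_n)^\top$. Here $P>a/k$, and the matrix $Q$ is within operator norm $1/2$ of the identity. So $|T_{h'}|\le r$ confines $(y_1,\dots,y_n)$ to a set of diameter at most $4kr/a$. By (D1),
\begin{equation}\label{eq-poly}
\Pi(U\cap\{|T_{h'}|\le r\}\mid K=k)\le Ck^{3n+2}r^n .
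\end{equation}

By (iv), there is a continuous real function $h_0$ with $T_{h_0}(H)=2r_0>0$. Applying (D2) to $\phi(\theta)=R_\theta(h_0)-R_*(h_0)-r_0$ gives
\begin{equation}\label{eq-exp}
\Pi(|T_{h_0}|\le r_0\mid K=k)\le Ce^{-ck}.
\end{equation}
Let $h=(h_0,h')$ and $r\le r_0$. Both bounds then apply to $U\cap\{|T_h|\le r\}$. Multiply the $(1-1/n)$th power of \eqref{eq-poly} by the $(1/n)$th power of \eqref{eq-exp}. The result is at most $Cr^{n-1}$, uniformly in $k$.
\end{proof}

Let $V_j(\delta)$ be the open ball of radius $\delta$ about $\theta_j^*$, and let $V(\delta)=\bigcup_jV_j(\delta)$. For small $\delta$, the set
\[
U_\delta=\{G:G(V_j(\delta))>p_j^*-\delta\text{ for all }j\}
\]
is an open neighborhood of $g_*$ in $\cP(\widehat\Theta)$.

\begin{lemma}\label{lem-near}
There are a bounded $h$, not depending on $\delta$, and numbers $\alpha(\delta)$ that tend to $0$ as $\delta\to0$, such that
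\[
\Pi(U_\delta\cap\{K\ne k_*\}\cap\{|T_h|\le r\})\le\alpha(\delta)\,r^{d_*}\qquad\text{for all }r>0 .
\]
\end{lemma}

\begin{proof}
By (ii), $\tau(\theta)=R_\theta(h)$ is continuously differentiable near each $\theta_j^*$, for every bounded $h$. By (iii), we can choose $h$ with values in $\RR^{k_*(b+1)}$ so that the vectors $\tau(\theta_j^*),\partial_1\tau(\theta_j^*),\dots,\partial_b\tau(\theta_j^*)$, $j\le k_*$, form the standard basis. On the convex set $\{p_j>0,\ |v_j|<\delta_0p_j\text{ for all }j\}$, define
\[
\Gamma\bigl((p_j,v_j)_{j\le k_*}\bigr)=\sum_jp_j\,\tau(\theta_j),\qquad\theta_j=\theta_j^*+v_j/p_j .
\]
Its partial derivatives in $p_j$ and $v_j$ are $\tau(\theta_j)-\nabla\tau(\theta_j)(\theta_j-\theta_j^*)$ and $\nabla\tau(\theta_j)$. For small $\delta_0$, its Jacobian is therefore within $1/2$ of the identity, and $|\Gamma(x)-\Gamma(x')|\ge|x-x'|/2$. Let $a=\min_jp_j^*/2$. Decrease $\delta_0$ so that $\delta_0\le a$, $k_*\delta_0\le1/4$ and $H(V(\delta_0))\le1/2$, and so that the balls $V_j(\delta_0)$ are disjoint and $H$ has a bounded density on them.

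Let $\delta\le\delta_0$, and let $g\in U_\delta$ have $k\ne k_*$ atoms. Then $k>k_*$, and each $V_j(\delta)$ contains an atom of weight greater than $a/k$. There are at most $k^{k_*}$ choices of labels for these atoms. By exchangeability, we may take the labels to be $1,\dots,k_*$. The other atoms and weights satisfy
\begin{equation}\label{eq-rest}
\sum_{i>k_*}p_i\one\{\theta_i\notin V(\delta)\}<k_*\delta .
\end{equation}
Let $\beta_k(\delta)$ be the probability of \eqref{eq-rest} given $K=k$.

Condition on the other atoms and weights. Then $T_h(g)$ equals $\Gamma$ plus a constant, so $|T_h|\le r$ confines $(p_j,v_j)_{j\le k_*}$ to a set of diameter at most $4r$. As $p_j>a/k$, the $d_*$ free coordinates $(y_1,\dots,y_{k_*-1},\theta_1,\dots,\theta_{k_*})$ are confined to a set of diameter at most $Ckr$. By (D1), their conditional density there is at most $Ck^{k_*}$. The lemma's inequality thus holds with
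\[
\alpha(\delta)=C\sum_{k>k_*}q_k\,k^{2k_*+d_*}\beta_k(\delta).
\]

For fixed $k>k_*$, we have $\beta_k(\delta)\le H(V(\delta))+\Pr(p_k<k_*\delta)$, which tends to $0$ with $\delta$. Moreover, \eqref{eq-rest} implies
\[
\sum_{i>k_*}\xi_i\bigl(\one\{\theta_i\notin V(\delta_0)\}-\tfrac14\bigr)-\tfrac14\sum_{i\le k_*}\xi_i<0 .
\]
So $\beta_k(\delta)\le Ce^{-ck}$ by (D2), uniformly in $\delta\le\delta_0$. Dominated convergence gives $\alpha(\delta)\to0$.
\end{proof}

To finish, fix $\eta>0$. By Lemmas~\ref{lem-test} and~\ref{lem-near}, with probability at least $1-\eta$,
\[
N^{d_*/2}L_N(U_\delta\cap\{K\ne k_*\})\le C(\eta)\,\alpha(\delta).
\]
The complement of $U_\delta$ is compact, so finitely many neighborhoods from Lemma~\ref{lem-far} cover it. By Lemma~\ref{lem-test}, $L_N(U_\delta^c)=O_P(N^{-(d_*+1)/2})$. Letting $N\to\infty$ and then $\delta\to0$ shows that $N^{d_*/2}L_N(K\ne k_*)\to0$ in probability. \qed

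\section{Extensions to other priors and data}\label{sec-ext}

Because \eqref{eq-finite} is a finite-sample bound, the prior may change with $N$.

\begin{corollary}\label{cor-vary}
Consider MFM priors with fixed $\gamma$ and $H$.
\begin{enumerate}
\item[(a)] Let the prior at sample size $N$ have nonrandom count probabilities $q_{N,k}>0$. If $k<k_*$ and $q_{N,k+1}/q_{N,k}\ge e^{-o(N)}$, then \eqref{eq-as} holds.
\item[(b)] Let $q_k>0$ exactly for $k\le\tilde k$. If $\tilde k\le k_*$, then $\Pi(\tilde k\mid X_{1:N})\to1$ a.s., exponentially fast.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), inequality \eqref{eq-insert} holds with $\lambda=(q_{N,k+1}/q_{N,k})\,\mathrm{Beta}(\gamma,k\gamma)\otimes H$. The finite cover and the sets $W$ in Section~\ref{sec-proof} do not depend on $N$, so \eqref{eq-finite} changes by a factor $e^{o(N)}$. For (b), apply Theorem~\ref{thm-main} to each $k<\tilde k$.
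\end{proof}

\citet[Corollary~5.2]{CCB21} obtain divergence in probability for varying priors whose mass on KL neighborhoods of $f_0$ stays bounded below. Part (a) gives almost sure divergence and allows penalties that grow with $N$. Part (b) replaces the posterior concentration assumed in their Theorem~B.1 by a condition on $f_0$.

Lemma~\ref{lem-insert} and the first part of Proposition~\ref{prop-set} use $f_0$ only as a probability measure for which the marginal likelihoods are finite. This yields the following result, proved in Appendix~\ref{app-singular}.

\begin{proposition}\label{prop-singular}
Let $\Psi$ be Gaussian with unknown isotropic, diagonal or unrestricted covariance. Let $\Pi$ be insertion tolerant, with $H$ of full support. Let $f_0$ be any probability measure on $\RR^d$ such that $M_N(\GG)<\infty$ a.s.\ for all $N$. Suppose there is no finite union $Z$ of affine hyperplanes and finite Gaussian mixture $f$ such that $f_0(B\setminus Z)\le f(B)$ for all Borel $B$. Then \eqref{eq-main} holds for every $k$.
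\end{proposition}

The hypothesis holds if $f_0$ charges no hyperplane and is not a finite Gaussian mixture. It also holds for a discrete $f_0$ whose atoms do not lie in finitely many hyperplanes, such as a vector of independent Poisson counts.

\section{Related work}\label{sec-related}

The closest result is that of \citet{CCB21}, which made rigorous an expectation stated by \citet{MH18}. The same authors extended their argument to power posteriors \citep{CCB20}. Their proof rests on the weak consistency theorem of \citet{Schwartz65}, and hence on KL support. That condition remains the starting point of recent consistency results for Gaussian mixtures \citep{BW26}.

For well-specified models, \citet{Nobile94} and \citet{Miller23} prove consistency for the number of components at almost every parameter value, and \citet{GHN21} prove it on compact parameter spaces. Our interest in Theorem~\ref{thm-converse} is the misspecified case. Its proof follows the familiar scheme of comparing prior masses of small balls, used for overfitted mixtures by \citet{CR08} and \citet{RM11}. The change of measure $\ell_gf_0$ is that of \citet{KvdV06}. Under misspecification, \citet{GHN21} obtain contraction of the mixing measure to the KL projection for Gaussian and Laplace location kernels, with compact parameters and a tail condition. \citet{NN25} show that information criteria select a KL-optimal order among finitely many candidates, assuming compactness and an integrable envelope for the log-likelihood.

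Condition \eqref{eq-grad} is the gradient criterion of \citet{Lindsay83}, and improving a mixture by adding one component is the step used in the greedy algorithm of \citet{LB99}. \citet{LGH24} and \citet{LRR25} show that the projection remains meaningful when KL divergences are infinite. We borrow the term insertion tolerance from point process theory \citep{HS13}.

Comparing a clustering with one that has an extra cluster is also central to the inconsistency theorem of \citet{MH14} for Pitman--Yor mixtures. There the new cluster is a single observation. Here it receives a positive fraction of the data, which produces the exponential rate.

\section{Examples}\label{sec-examples}

\subsection{Gaussian components}

\paragraph{Unknown covariance.}
By Corollary~\ref{cor-ls}, the posterior diverges for every density that is not a finite Gaussian mixture. This includes Cauchy data, which lie in the KL support of no prior on finite Gaussian mixtures.

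\paragraph{Known covariance.}
Let $\psi_\theta=\mathcal N(\theta,I)$, with a prior as in Corollary~\ref{cor-gauss}. Condition \eqref{eq-grad} for $f_*=\psi_m$ reads
\[
\EE\,e^{t\cdot(X-m)}\le e^{|t|^2/2}\qquad\text{for all }t\in\RR^d .
\]
So the posterior concentrates on one component exactly when $f_0$ is sub-Gaussian in this sense. Examples are the uniform law on $[-1,1]$ and $\mathcal N(0,s^2)$ with $s<1$. Misspecification alone therefore does not force divergence.

On the other hand, suppose $k_*<\infty$. Restricting \eqref{eq-grad} to the unit ball $B_\theta$ about $\theta$ gives $f_0(B_\theta)\le C\sup_{B_\theta}f_*$, so $f_0$ has Gaussian tails. The posterior thus diverges for Laplace, logistic and Student data.

\subsection{Limits of the main result}

Both examples below use the conjugate prior $\sigma^{-2}\sim\mathrm{Gamma}(1,1)$, $m\mid\sigma\sim\mathcal N(0,\sigma^2)$. Under it, $n$ real observations from one component have marginal density
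\begin{equation}\label{eq-conj}
u(y_{1:n})=a_n\Bigl(1+\frac Q2\Bigr)^{-1-n/2},\qquad a_n=\frac{\Gamma(1+n/2)}{(2\pi)^{n/2}\sqrt{n+1}},
\end{equation}
where $Q=\min_t\{t^2+\sum_i(y_i-t)^2\}$ and $\Gamma$ is the gamma function.

\paragraph{Full support cannot replace insertion tolerance.}
Let the data be standard Cauchy and the components Gaussian, so that $k_*=\infty$. Let $q_k>0$ for all $k$. Use the conjugate prior when $K=1$. When $K\ge2$, use Dirichlet weights and i.i.d.\ atoms from a law of full support with $\Pr(\max(|m|,\sigma)>t)\le Ce^{-t^{20}}$.

The event $E_N=\{N^{0.9}<\max_n|X_n|<N^{1.1}\}$ has probability tending to one. On it, \eqref{eq-conj} gives $M_N(K=1)\ge e^{-CN\log N}$. Taking $t=N^{0.1}$ shows that, given $K\ge2$, the prior predictive probability of $|X_1|>N^{0.9}$ is at most $e^{-N^{1.5}}$ for large $N$. Since $f_0\le1$, we get $\EE[\one_{E_N}M_N(K\ge2)]\le Ne^{-N^{1.5}}$. Hence $\Pi(1\mid X_{1:N})\to1$ in probability.

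\paragraph{Constant features can prevent divergence.}
One might hope that Gaussian mixtures diverge for every distribution that is not a finite mixture of possibly degenerate Gaussians. This is false, even for a standard prior.

\begin{proposition}\label{prop-hyper}
Let $X=(Y,0,\dots,0)\in\RR^d$ with $Y$ uniform on $[-1,1]$. Fit diagonal Gaussians, using an MFM prior with $\gamma=1$, $q_1>0$ and the conjugate prior independently in each coordinate. If $d$ is large enough, then $\Pi(1\mid X_{1:N})\to1$ in probability.
\end{proposition}

The proof is in Appendix~\ref{app-singular}.

\section{Discussion}

In a regular mixture model, the posterior on the number of components estimates the order of the KL projection of the data distribution. When the components can become arbitrarily narrow, as in a location-scale family, the only possible finite projection of a density is the density itself. Every misspecification then leads to divergence. When the scale is fixed, the count may converge, but its limit describes the best approximating mixture and need not equal the number of subpopulations.

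Some cases remain open. Theorem~\ref{thm-converse} gives convergence only in probability. It does not cover projections with atoms on the boundary of $\Theta$, such as a Poisson component of mean zero. Hierarchical priors with unbounded hyperparameters need not be insertion tolerant, and for those that are not, our result still requires KL support. Finally, we have not determined how fast the posterior count grows when $k_*=\infty$.

\appendix

\section{Proofs of Corollaries~\ref{cor-ls} and~\ref{cor-gauss}}\label{app-cor}

\begin{lemma}\label{lem-ls}
Every family of the form \eqref{eq-ls} has singular limits.
\end{lemma}

\begin{proof}
Continuity in $L^1$ follows by approximating $\varphi$ by continuous functions of compact support. Let $\theta_i=(m_i,\Sigma_i)$ leave every compact set, and let $Y_i=m_i+\Sigma_i^{1/2}Y$ with $Y\sim\varphi$. Along a subsequence, one of three cases holds.

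In the first case, the least eigenvalue of $\Sigma_i$ tends to $0$. We may assume that corresponding unit eigenvectors $e_i$ converge to $e$, and that $e_i\cdot m_i\to c\in[-\infty,\infty]$. Since $e_i\cdot(Y_i-m_i)\to0$ in probability, $\Pr(Y_i\in B)\to0$ for every compact $B$ disjoint from $\{x:e\cdot x=c\}$.

In the second case, the least eigenvalue is bounded below and the largest tends to $\infty$. For compact $B$, the set $\Sigma_i^{-1/2}(B-m_i)$ has volume tending to $0$, so $\Pr(Y_i\in B)\to0$.

In the third case, $\Sigma_i$ is bounded and $|m_i|\to\infty$. Again $\Pr(Y_i\in B)\to0$ for compact $B$.

Every limit point is therefore carried by a hyperplane together with the point at infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-ls}]
Suppose $k_*<\infty$. By Lemmas~\ref{lem-genuine} and~\ref{lem-ls}, some finite mixture $f_*$ satisfies \eqref{eq-grad} for all $\theta$. Put $r=\min(f_0/f_*,2)$. Then
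\[
\int\varphi(z)\,r(m+\sigma z)\,dz\le1\qquad\text{for all }m\in\RR^d,\ \sigma>0 .
\]
Integrate over $m$ in a bounded Borel set $B$ and let $\sigma\to0$. Continuity of translation in $L^1_{\rm loc}$ gives $\int_Br\le\mu(B)$. Thus $r\le1$ a.e., so $f_0\le f_*$ and hence $f_0=f_*$. If $f_0$ is not a finite mixture, it follows that $k_*=\infty$, and Theorem~\ref{thm-main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-gauss}]
The case $k_*=\infty$ is Theorem~\ref{thm-main}. For $k_*<\infty$, we check Assumption~\ref{as-regular}. Singular limits follow from Lemma~\ref{lem-ls}, and (i) is immediate. Conditions (ii) and (iii) are invariant under smooth reparametrization. So we may use natural parameters, writing $\psi_\theta(x)=\psi^0(x)e^{\theta\cdot t(x)-A(\theta)}$, where $1,t_1,\dots,t_b$ are linearly independent polynomials.

For (ii), note that
\[
\sqrt{\ell_\theta}=\sqrt{\ell_{\theta_j^*}}\,\exp\bigl\{\tfrac12(\theta-\theta_j^*)\cdot t-\tfrac12\bigl(A(\theta)-A(\theta_j^*)\bigr)\bigr\}.
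\]
Since $f_0(\ell_\theta)\le1$ for all $\theta$, the statistic $t$ has a finite moment generating function near $0$ under $\ell_{\theta_j^*}f_0$. Hence $\theta\mapsto\sqrt{\ell_\theta}$ is analytic in $L^2(f_0)$ near $\theta_j^*$.

For (iii), we have $\partial_l\ell_\theta=(t_l-\partial_lA(\theta))\ell_\theta$. It is enough to show that a finite sum $\sum_jP_j\psi_{\theta_j}$, with distinct $\theta_j$ and nonzero polynomials $P_j$, cannot vanish on a set of positive Lebesgue measure. If it did, it would vanish identically, by analyticity. Restrict it to a line through the origin on which the $P_j$ remain nonzero and the polynomials $\log\psi_{\theta_j}-\log\psi_{\theta_j}(0)$ remain distinct. Along this line, one term dominates all others at $+\infty$, a contradiction.

For (iv), suppose $\psi_H=f_*$ $f_0$-a.e. If the covariance is known, both sides are analytic, so they agree everywhere. Taking Fourier transforms shows that $H=g_*$, which is false. If the covariance is unknown, the previous proof gives $f_0=f_*$, which is positive everywhere. So $\psi_H=f_*$ as laws. But $e^{\delta|x|^2}$ is integrable under $f_*$ for some $\delta>0$, and it is not integrable under $\psi_H$, because $H$ charges arbitrarily large covariances.
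\end{proof}

\section{Proofs of Propositions~\ref{prop-singular} and~\ref{prop-hyper}}\label{app-singular}

\begin{proof}[Proof of Proposition~\ref{prop-singular}]
Let $\mathcal W$ consist of the functions $(v-\delta)_+$, where $\delta>0$ is rational and $v$ ranges over a countable uniformly dense subset of $C_c(\RR^d)$. Each nonnegative $w\in C_c(\RR^d)$ is a uniform limit of members of $\mathcal W$ supported within the support of $w$. Call a set
\[
A_{w,a}=\Bigl\{g:K(g)=k,\ \int wF(g)\,df_0\le a\Bigr\},\qquad w\in\mathcal W,\ a\in\mathbb Q_+,
\]
\emph{good} if \eqref{eq-cert} holds on a set of positive $H$-measure. By Proposition~\ref{prop-set}, it suffices to cover $\{K=k\}$ by finitely many good sets. There are only countably many good sets. If no finite cover existed, we could choose $g_i$ outside the first $i$ of them. So it suffices to show that every sequence $(g_i)$ in $\{K=k\}$ has a subsequence lying in one good set.

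Consider the three cases in the proof of Lemma~\ref{lem-ls}. In the first, with least eigenvalue $\sigma_i^2$,
\[
\psi_{\theta_i}(x)\le(2\pi\sigma_i^2)^{-d/2}\exp\bigl\{-(e_i\cdot(x-m_i))^2/(2\sigma_i^2)\bigr\}.
\]
This tends to $0$ locally uniformly off a hyperplane. In the other two cases, $\psi_{\theta_i}\to0$ locally uniformly. Hence, along a subsequence, $F(g_i)\to\bar f$ locally uniformly off a finite union $Z$ of hyperplanes. Here $\bar f$ is a finite combination of Gaussian densities with nonnegative weights of total at most one.

Suppose $\int_{Z^c}\psi_\theta/\bar f\,df_0\le1$ for all $\theta$. Then the measure $\one_{Z^c}f_0/\bar f$, convolved with any isotropic Gaussian, is at most $1$. Testing against nonnegative functions in $C_c$ and using Fatou's lemma shows that this measure is at most Lebesgue measure. So $\one_{Z^c}f_0\le\bar f$, contrary to the hypothesis.

There are therefore $\theta$, $\delta>0$ and $\chi\in C_c(Z^c)$ with $0\le\chi\le1$ such that $\int\chi\psi_\theta/(\bar f+\delta)\,df_0>1$. For $w=\chi^2\psi_\theta/(\bar f+\delta)^2$,
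\[
2\int\sqrt{w\psi_\theta}\,df_0-\int w\bar f\,df_0\ge\int\frac{\chi\psi_\theta}{\bar f+\delta}\,df_0>1 .
\]
The left side still exceeds $1$ if we replace $w$ by a nearby member of $\mathcal W$ supported in $Z^c$. Choose a rational $a$ with $\int w\bar f\,df_0<a<2\int\sqrt{w\psi_\theta}\,df_0-1$. The upper inequality persists in a neighborhood of $\theta$, so $A_{w,a}$ is good. By locally uniform convergence, it contains the tail of the subsequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-hyper}]
Consider an allocation of the $N$ observations to $k$ groups $S_1,\dots,S_k$, of sizes $n_1,\dots,n_k\ge0$. Put $s=N-\max_jn_j$. By \eqref{eq-conj}, its marginal likelihood divided by that of a single group is
\[
\Bigl(\frac{\prod_ja_{n_j}}{a_N}\Bigr)^{d-1}\frac{\prod_ju(Y_{S_j})}{u(Y_{1:N})}.
\]

For $1\le n\le n'$, log-convexity of the gamma function gives
\[
\frac{a_na_{n'}}{a_{n+n'}}\le\frac{\Gamma(1+n/2)^2}{\Gamma(1+n)}\le0.9^n .
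\]
Indeed, the middle term is $\pi/4$ for $n=1$, and in general it equals $(n+1)\int_0^1(t(1-t))^{n/2}dt\le(n+1)2^{-n}$. Merging the groups one at a time into the largest gives $\prod_ja_{n_j}/a_N\le0.9^s$.

Let $E_N$ be the event that no interval of length $1/2$ contains more than $N/3$ of the $Y_n$. Its probability tends to one. On $E_N$, every subsample of size $n\ge N/2$ has $N/96\le Q\le n$. Its predictive density is a Student density with $n+2$ degrees of freedom, center in $[-1,1]$, and squared scale $(2+Q)/(n+1)\in[1/96,2]$. This density is at least an absolute constant $c_0\in(0,1)$ on $[-1,1]$. After decreasing $c_0$, we also have $u(Y_{1:N})\ge c_0^N$, by \eqref{eq-conj} and Stirling's formula.

Since the density of $Y$ is at most one, $\EE\,u(Y_S)\le1$ for every $S$. If $s\le N/2$, apply the predictive bound $s$ times to the largest group. If $s>N/2$, use $u(Y_{1:N})\ge c_0^{2s}$. In both cases,
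\[
\EE\Bigl[\one_{E_N}\frac{\prod_ju(Y_{S_j})}{u(Y_{1:N})}\Bigr]\le c_0^{-2s}.
\]

Take $d$ so large that $\rho=0.9^{d-1}c_0^{-2}<1$. Averaging over allocations gives
\[
\EE\Bigl[\one_{E_N}\frac{M_N(K\ge2)}{M_N(K=1)}\Bigr]\le\sum_{k\ge2}\frac{q_k}{q_1}\,E_k[\rho^s],
\]
where $E_k$ is expectation under the prior allocation given $K=k$. For $\gamma=1$, the sizes $(n_1,\dots,n_k)$ are uniform among nonnegative integer vectors with sum $N$. So $s\to\infty$ in probability for each $k\ge2$, and the sum tends to zero by dominated convergence.
\end{proof}

\end{document}
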